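\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Spec}
\newcommand{\mat}[2]{\left(\begin{smallmatrix}1&#1\\0&#2\end{smallmatrix}\right)}

\title{The BC-endomotive over $\F_1$ and a generic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Connes, Consani and
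Marcolli that the Bost--Connes endomotive is defined over $\F_1$, where it
becomes the tower of the extensions $\F_{1^n}$ with its Frobenius
correspondences. The proof includes the integral model of the crossed product
and its identification with the Hecke algebra. We adjoin one point of infinite
order to $\Q/\Z$. The defining relations become statements about the fibres of
multiplication by $n$, and distinct monomials send the new point to disjoint
fibres, which are the double classes of the $ax+b$ group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ``field with one element'' goes back to Tits \cite{Tits}. Kapranov and
Smirnov \cite{KS} proposed that its finite extensions are obtained by adjoining
roots of unity, and Soul\'e \cite{Soule} built a theory of varieties over $\F_1$
in which
\begin{equation}\label{basic}
\F_{1^n}\otimes_{\F_1}\Z=\Z[T]/(T^n-1).
\end{equation}
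Roots of unity also underlie the quantum statistical system of Bost and Connes
\cite{BC} (the BC-system) and the endomotive attached to it in \cite{CCM}.

Connes, Consani and Marcolli proved in \cite{Fun} that the BC-endomotive descends
to $\F_1$, that its abelian part is the tower of the $\F_{1^n}$, and that its
endomorphisms reduce to Frobenius correspondences (Theorem 6.2 there, with
Propositions 6.1 and 6.3). They also gave the crossed product a model over $\Z$,
with a basis of monomials, and identified it with the integral Hecke algebra
(Corollary 4.11 and Proposition 4.13). Our purpose is to prove all of this more
simply. The result is Theorem \ref{main}. We take only definitions from the
literature.

Two steps of the original proof are formal: Soul\'e's use of Yoneda's lemma, and
the additivity of the $p$-th power in characteristic $p$. We keep them and give
their proofs. The rest of the work in \cite{Fun} lies in four places: the
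construction of the endomorphisms $\rho_n$ by Pontrjagin duality, a calculus of
greatest common divisors for their integral multiples, a long verification that
explicit formulas define the regular representation of the integral algebra, and
a presentation of the Hecke algebra derived from \cite{BC}. We replace all four
by the study of multiplication by $n$ on the group
\[
G=\Q/\Z\oplus\Q\,t .
\]
The integral algebra acts on $\Z[G]$ by translations, direct images and inverse
images. Its monomial $\tilde\mu_a\,e(r)\,\mu_b^*$ sends the point $t$ to the sum
of the solutions $v$ of
\begin{equation}\label{curve}
av=bt+r .
\end{equation}
For coprime $a,b$, any one solution determines $a$, $b$ and $r$. This gives the
basis, and the solution sets turn out to be the double classes. Multiplicatively,
$t$ is a generic point $z$ of $\mathbb G_m$ and \eqref{curve} is the curve
$y^a=\zeta z^b$.

Several ingredients are known. The action on the subring $\Z[\Q/\Z]$ is
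\cite[Proposition 4.12]{Fun}; it is interpreted through Frobenius and
Verschiebung in \cite{CC}, and such operators are considered for other groups in
\cite{MT}. A well chosen test vector is used in \cite[Proposition 5.8]{Fun} for
the $p$-part of the algebra. The matching of monomials with double classes is due
to \cite[\S4]{BC}, and the method of mapping a spanning set onto a basis is that
of \cite{BC,LR,LL}, where the relations are checked by computing convolutions.
The description of a Hecke algebra by equivariant operators is classical. More
recently Yalkinoglu \cite[\S4]{Yal} obtained a normal form over every number
field by a short grading argument. He works inside the rational crossed product,
so the fact that the relations do not collapse the coefficient ring is an input.
Here it is part of the conclusion. What we add is the use of $G$, which gives the
endomorphisms, the basis and the Hecke algebra from one elementary lemma.

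In \S\ref{abelian} we prove that lemma and deduce the properties of the $\rho_n$.
In \S\ref{tower} we realize the tower $\F_{1^n}$ as a system of varieties over
$\F_1$. The integral algebra and the Hecke algebra are treated in
\S\ref{integral}. In \S\ref{final} we state and prove the theorem.

\section{The abelian part and a generic point}\label{abelian}

Rings have a unit and $\N=\{1,2,\dots\}$. For an abelian group $H$ we write
$e(h)$, $h\in H$, for the standard basis of $\Z[H]$. Put
\[
C_n=\tfrac1n\Z/\Z,\qquad A_n=\Z[C_n],\qquad A=\Z[\Q/\Z],\qquad B=\Q[\Q/\Z].
\]
Define additive maps on $A$, and by linearity on $B$, by
\[
\sigma_n(e(r))=e(nr),\qquad \tilde\rho_n(e(r))=\sum_{ns=r}e(s).
\]
The \emph{BC-endomotive} consists of $B=\varinjlim\Q[C_k]$, the maps
$\rho_n=\frac1n\tilde\rho_n$, and their crossed product $\cA_\Q$, whose
presentation is recalled in \S\ref{rational}.

\subsection{Direct and inverse images}

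Let $G=\Q/\Z\oplus\Q\,t$, where $t$ is a symbol. This group is divisible, with
torsion subgroup $\Q/\Z$. So each fibre $\{v\in G: nv=u\}$ is a coset of $C_n$,
and it lies in $\Q/\Z$ when $u$ does. Let $A$ act on $\Z[G]$ by multiplication,
and set
\[
F_n\,e(u)=e(nu),\qquad V_n\,e(u)=\sum_{nv=u}e(v)\qquad(u\in G).
\]
These operators restrict to $\sigma_n$ and $\tilde\rho_n$ on $A\subset\Z[G]$.

\begin{lem}\label{fibres}
For $x\in A$ and $m,n\in\N$, the following identities of operators hold:
\begin{gather}
F_n\,x=\sigma_n(x)\,F_n,\qquad x\,V_n=V_n\,\sigma_n(x),\qquad
V_n\,x\,F_n=\tilde\rho_n(x),\label{R1}\\
F_{mn}=F_mF_n,\qquad V_{mn}=V_mV_n,\qquad F_nV_n=n,\label{R2}\\
F_mV_n=V_nF_m\quad\text{if }(m,n)=1.\label{R3}
\end{gather}
\end{lem}

\begin{proof}
Take $x=e(r)$ and apply both sides to $e(u)$. The three identities \eqref{R1} say
that $n(u+r)=nu+nr$, that translation by $r$ carries the fibre over $u$ onto the
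fibre over $u+nr$, and that the solutions of $nv=nu+r$ are the $u+s$ with $ns=r$.
The identities \eqref{R2} say that one can multiply, or divide, by $mn$ in two
steps, and that a fibre has $n$ points. If $(m,n)=1$, multiplication by $m$
permutes $C_n$, so it maps the fibre over $u$ bijectively onto the fibre over
$mu$. This is \eqref{R3}.
\end{proof}

\subsection{The endomorphisms $\rho_n$}

\begin{cor}\label{rho}
The element $\pi_n=\rho_n(1)$ is an idempotent, the kernel of $\sigma_n$ in $B$
is $(1-\pi_n)B$, and $\rho_n$ is the inverse of the ring isomorphism
$\sigma_n:\pi_nB\to B$. Thus $\sigma_n$ determines $\rho_n$. Moreover
$\rho_{mn}=\rho_m\rho_n$.
\end{cor}

\begin{proof}
Restricting the lemma to $A$ and tensoring with $\Q$ gives
$\rho_{mn}=\rho_m\rho_n$ and
\begin{equation}\label{inverse}
\sigma_n\rho_n(x)=x,\qquad \rho_n\sigma_n(x)=\pi_nx\qquad(x\in B).
\end{equation}
Hence multiplication by $\pi_n$ is a projection with kernel $\ker\sigma_n$ and
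image $\rho_n(B)$, which proves the first sentence. The second follows because an
ideal of a commutative ring has at most one idempotent generator.
\end{proof}

\section{The tower $\F_{1^n}$ as a pro-variety}\label{tower}

\subsection{Soul\'e's affine varieties}

We use the definitions of \cite[\S3]{Soule} in the form adopted in
\cite[\S3.1]{Fun}. Let $\cR$ be the full category of rings whose objects are the
finite tensor products of the $A_n$, that is, the $\Z[H]$ with $H$ finite
abelian. A \emph{gadget} $X$ consists of a functor $\underline X$ from $\cR$ to
sets, a $\C$-algebra $\cA_X$, and natural maps
$e_X:\underline X(R)\to\Hom(\cA_X,R\otimes\C)$. A morphism $\phi:X\to Y$ is a
natural transformation $\underline\phi:\underline X\to\underline Y$ together with
a homomorphism $\phi^*:\cA_Y\to\cA_X$ such that
\begin{equation}\label{compat}
e_Y(\underline\phi(x))=e_X(x)\circ\phi^*\qquad(x\in\underline X(R)).
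\end{equation}
It is an \emph{immersion} if $\phi^*$ and all the maps $\underline\phi(R)$ are
injective. An affine scheme $W$ of finite type over $\Z$ gives, functorially, a
gadget $\cT(W)$ with functor $R\mapsto\Hom(\cO(W),R)$, algebra $\cO(W)\otimes\C$
and evaluation $x\mapsto x\otimes\mathrm{id}_\C$.

A gadget $X$ is an \emph{affine variety over $\F_1$} if the sets
$\underline X(R)$ are finite and there is an immersion $i:X\to\cT(X_\Z)$ such
that every morphism $X\to\cT(W)$ equals $\cT(g)\circ i$ for a unique morphism of
schemes $g:X_\Z\to W$. The scheme $X_\Z$ is the \emph{extension of scalars} of
$X$ to $\Z$, and the universal property extends morphisms as well.

\begin{lem}[Soul\'e {\cite[Proposition 2]{Soule}}]\label{yoneda}
For $S$ in $\cR$, the gadget $\cT(\Sp S)$ is an affine variety over $\F_1$ with
extension of scalars $\Sp S$. For a morphism $h$ of $\cR$, the extension of
scalars of $\cT(\Sp h)$ is $\Sp h$.
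\end{lem}

\begin{proof}
A ring $R$ in $\cR$ embeds in $R\otimes\C\cong\C^d$, so it has finitely many
roots of unity of each order. As $S$ is generated by finitely many roots of
unity, $\Hom(S,R)$ is finite. Take $i=\mathrm{id}$. Given
$\phi:\cT(\Sp S)\to\cT(W)$, put $g=\underline\phi(\mathrm{id}_S):\cO(W)\to S$.
Naturality gives $\underline\phi(x)=x\circ g$ for all $x:S\to R$, and
\eqref{compat} at $x=\mathrm{id}_S$ gives $\phi^*=g\otimes\mathrm{id}_\C$. So
$\phi=\cT(\Sp g)$. No other $g$ will do, since $g$ must be the value at
$\mathrm{id}_S$. The last assertion follows from this uniqueness.
\end{proof}

\subsection{The pro-variety $\mu^{(\infty)}$}\label{provariety}

The lemma shows that $H\mapsto\cT(\Sp\Z[H])$ is a contravariant functor from
finite abelian groups to affine varieties over $\F_1$. Let $\mu^{(n)}$ be its
value at $C_n$. The inclusions $C_n\subset C_m$, for $n\mid m$, make these a
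projective system $\mu^{(\infty)}$, and the maps $C_n\to0$ give it a base point.
Multiplication by $k$ commutes with all these group homomorphisms. It therefore
defines pointed endomorphisms $\psi_k$ of $\mu^{(\infty)}$, with
$\psi_{kl}=\psi_k\psi_l$.

\section{The BC-algebra over the integers}\label{integral}

\subsection{A basis of monomials}

\begin{defn}[{\cite[Definition 4.7]{Fun}}]
The ring $\cA_\Z$ is generated by the ring $A$ and by symbols
$\tilde\mu_n,\mu_n^*$ $(n\in\N)$, subject to the relations
\eqref{R1}--\eqref{R3} with $\tilde\mu_n$ in place of $V_n$ and $\mu_n^*$ in
place of $F_n$.
\end{defn}

The relations \eqref{R2} force $\tilde\mu_1=\mu_1^*=1$. By Lemma \ref{fibres},
$\cA_\Z$ acts on $\Z[G]$.

\begin{prop}\label{basis}
The monomials $\tilde\mu_a\,e(r)\,\mu_b^*$, with $(a,b)=1$ and $r\in\Q/\Z$, form
a $\Z$-basis of $\cA_\Z$.
\end{prop}

\begin{proof}
Let $M$ be the span of all $\tilde\mu_a\,x\,\mu_b^*$, with $a,b\in\N$ and
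$x\in A$. It contains $1$. It is stable under left multiplication by
$\tilde\mu_n$, by $A$ (use \eqref{R1}), and by $\mu_p^*$ for $p$ prime, since
\[
\mu_p^*\,\tilde\mu_a\,x\,\mu_b^*=
\begin{cases}
p\,\tilde\mu_{a/p}\,x\,\mu_b^*&\text{if }p\mid a,\\
\tilde\mu_a\,\sigma_p(x)\,\mu_{pb}^*&\text{if }p\nmid a.
\end{cases}
\]
So $M=\cA_\Z$. Common factors are removed by
$\tilde\mu_{ad}\,x\,\mu_{db}^*=\tilde\mu_a\,\tilde\rho_d(x)\,\mu_b^*$, and thus
the stated monomials span.

Now apply them to $e(t)\in\Z[G]$:
\begin{equation}\label{key}
\bigl(\tilde\mu_a\,e(r)\,\mu_b^*\bigr)\,e(t)=\sum_{v\in\Omega_{a,r,b}}e(v),
\qquad \Omega_{a,r,b}=\{v\in G: av=bt+r\}.
\end{equation}
These non-empty sets partition
$\Omega=\{\lambda t+s:\lambda\in\Q_+^*,\ s\in\Q/\Z\}$. Indeed $\lambda t+s$
belongs to $\Omega_{a,r,b}$ exactly when $b/a$ is $\lambda$ in lowest terms and
$r=as$. So the vectors \eqref{key} are linearly independent, and hence so are the
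monomials.
\end{proof}

\subsection{Extension of scalars to $\Q$}\label{rational}

The crossed product $\cA_\Q=B\rtimes\N$ is generated by $B$ and by
$\mu_n,\mu_n^*$, both multiplicative in $n$, with the further relations
(see \cite[\S4.2]{Fun})
\begin{equation}\label{ratrel}
\mu_n^*\mu_n=1,\qquad \mu_n\,x\,\mu_n^*=\rho_n(x),\qquad
\mu_m^*\mu_n=\mu_n\mu_m^*\ \text{ if }(m,n)=1 .
\end{equation}

\begin{cor}\label{form}
The substitution $\tilde\mu_n=n\mu_n$ identifies $\cA_\Z\otimes\Q$ with $\cA_\Q$,
and $\cA_\Z$ with a subring of $\cA_\Q$.
\end{cor}

\begin{proof}
The substitution turns the presentation of $\cA_\Z\otimes\Q$ into that of
$\cA_\Q$ with two more relations, $\mu_n^*x=\sigma_n(x)\mu_n^*$ and
$x\mu_n=\mu_n\sigma_n(x)$. These already hold in $\cA_\Q$. Indeed \eqref{ratrel}
and \eqref{inverse} give
\[
\mu_n\,\sigma_n(x)\,\mu_n^*=\pi_nx=\mu_n\mu_n^*\,x=x\,\mu_n\mu_n^*,
\]
and it suffices to multiply by $\mu_n^*$ on the left, or by $\mu_n$ on the right.
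Finally $\cA_\Z$ is torsion free by Proposition \ref{basis}.
\end{proof}

\subsection{The Hecke algebra}

Let $\Gamma$ be the group of matrices $\mat{s}{\lambda}$ with $s\in\Q$ and
$\lambda\in\Q_+^*$, and let $\Gamma_0$ be the subgroup where $s\in\Z$ and
$\lambda=1$. The Hecke algebra $\cH_\Z(\Gamma,\Gamma_0)$ consists of the finitely
supported, right $\Gamma_0$-invariant functions $\Gamma_0\backslash\Gamma\to\Z$,
with product
\[
(f*f')(\gamma)=\sum_{\delta\in\Gamma_0\backslash\Gamma}f(\gamma\delta^{-1})\,f'(\delta).
\]

Let $\gamma=\mat{s}{\lambda}$ act on $G$ by the substitution
$t\mapsto\lambda t-s$, that is,
\[
\gamma(c+yt)=(c-ys)+y\lambda\,t\qquad(c\in\Q/\Z,\ y\in\Q).
\]
This is a left action by group automorphisms which fix $\Q/\Z$ pointwise. It
therefore commutes, on $\Z[G]$, with $A$, $F_n$ and $V_n$, hence with $\cA_\Z$.
The point $t$ has orbit $\Omega$ and stabilizer $\Gamma_0$. So
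$\gamma\mapsto\gamma^{-1}t$ identifies $\Gamma_0\backslash\Gamma$ with $\Omega$,
and double classes with $\Gamma_0$-orbits. For $z\in\cA_\Z$, let $f_z(\gamma)$ be
the coefficient of $e(\gamma^{-1}t)$ in $z\,e(t)$.

\begin{prop}\label{hecke}
The map $z\mapsto f_z$ is a ring isomorphism
$\cA_\Z\to\cH_\Z(\Gamma,\Gamma_0)$. For $(a,b)=1$ and $r\in\Q$, it sends
$\tilde\mu_a\,e(r)\,\mu_b^*$ to the characteristic function of the double class
of $\mat{r/b}{a/b}$.
\end{prop}

\begin{proof}
For this matrix $\gamma$, the point $\gamma^{-1}t=\frac ba t+\frac ra$ lies in
$\Omega_{a,r,b}$. The group $\Gamma_0$ moves it by the multiples of $b/a$ modulo
$\Z$, and these make up $C_a$ because $(a,b)=1$. Thus the finite sets
$\Omega_{a,r,b}$ are exactly the $\Gamma_0$-orbits in $\Omega$. By \eqref{key},
the basis of monomials is mapped bijectively onto the basis of double classes.
Since $z$ commutes with $\Gamma$,
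\[
zz'e(t)=\sum_{\delta\in\Gamma_0\backslash\Gamma}f_{z'}(\delta)\,
\delta^{-1}\bigl(z\,e(t)\bigr).
\]
The coefficient of $e(\gamma^{-1}t)$ in $\delta^{-1}(z\,e(t))$ is
$f_z(\gamma\delta^{-1})$, so $f_{zz'}=f_z*f_{z'}$.
\end{proof}

In particular $e(r)$, $\tilde\mu_n$ and $\mu_n^*$ go to the classes of
$\mat r1$, $\mat 0n$ and $\mat0{1/n}$. So this is the inverse of the isomorphism
of \cite[Proposition 4.13]{Fun}.

\section{Descent to $\F_1$ and the Frobenius correspondence}\label{final}

Two notions remain to be recalled. Let $D$ be a commutative $\F_p$-algebra, $\K$
a field of characteristic $p$, and $q=p^\ell$. The \emph{Frobenius
correspondence} of exponent $q$ on $\Sp(D\otimes\K)$ is the $\K$-morphism given
by $d\otimes\kappa\mapsto d^q\otimes\kappa$. The \emph{analytic endomotive} of
the BC-system \cite{CCM} is the $C^*$-crossed product $C(X)\rtimes\N$, with the
Galois action coming from the profinite space $X=\Hom(B,\bar\Q)$. Here $\N$ acts
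by the continuous extensions of the $\rho_k$, and we fix $\bar\Q\subset\C$.

\begin{thm}\label{main}
The pro-variety $\mu^{(\infty)}$ with the endomorphisms $\psi_k$ is a model of
the BC-endomotive over $\F_1$. More precisely:
\begin{enumerate}
\item[a)] The system $\mu^{(\infty)}$ corresponds to the tower of the extensions
$\F_{1^n}$. Its extension of scalars to $\Z$ is given by the inductive system
$\F_{1^n}\otimes_{\F_1}\Z$, with limit $\Z[\Q/\Z]$, and $\psi_k$ extends to
$\sigma_k$.
\item[b)] For every field $\K$ of characteristic $p>0$ and every $q=p^\ell$, the
endomorphism $\sigma_q\otimes\mathrm{id}$ is the Frobenius correspondence, on each
$A_n\otimes\K$ and in the limit. If $\mathrm{Fr}(\kappa)=\kappa^p$, then
\[
(\sigma_q\otimes\mathrm{Fr}^\ell)(f)=f^q\qquad(f\in\Z[\Q/\Z]\otimes\K).
\]
\item[c)] Extension of scalars to $\Q$ gives the BC-endomotive. Its crossed
product is $\cA_\Z\otimes\Q$, where $\cA_\Z$ is free on the monomials of
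Proposition \ref{basis} and is isomorphic to $\cH_\Z(\Gamma,\Gamma_0)$.
\item[d)] The complex algebras $\cA_{\mu^{(n)}}$ and the maps $\psi_k^*$ give,
after completion, the analytic endomotive of the BC-system.
\end{enumerate}
\end{thm}

\begin{proof}
a) By Lemma \ref{yoneda}, extension of scalars gives the rings $A_n$, their
inclusions and the maps $\sigma_k$. The substitution $T\mapsto e(1/n)$ identifies
the ring \eqref{basic} with $A_n$. The extension $\F_{1^n}\subset\F_{1^m}$ is
given by $T\mapsto T^{m/n}$, and this becomes the inclusion $A_n\subset A_m$
because $e(1/m)^{m/n}=e(1/n)$. The union of the $A_n$ is $A$.

b) On $\F_p[C_n]$ the $q$-th power is a ring endomorphism which sends $e(r)$ to
$e(qr)$, so it equals $\sigma_q$. This is the first assertion. The formula
follows, as both sides are additive and send $d\otimes\kappa$ to
$d^q\otimes\kappa^q$ for $d\in\F_p[\Q/\Z]$.

c) Tensoring a) with $\Q$ gives $B=\varinjlim\Q[C_n]$ and the $\sigma_k$. By
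Corollary \ref{rho}, the partial inverses of the $\sigma_k$ are the $\rho_k$. The
rest is Corollary \ref{form} together with Propositions \ref{basis} and
\ref{hecke}.

d) The polynomial $T^n-1$ has simple roots, so evaluation identifies
$\cA_{\mu^{(n)}}=A_n\otimes\C$ with the algebra of functions on the finite Galois
set $X_n=\Hom(A_n,\bar\Q)$. The inductive limit $B\otimes\C$ is then the algebra
of locally constant functions on $X=\varprojlim X_n$, whose completion in the
supremum norm is $C(X)$. The map $\psi_k^*=\sigma_k$ is composition with
$\beta_k:\chi\mapsto\chi\circ\sigma_k$. By Corollary \ref{rho}, $\beta_k$ is a
homeomorphism of $X$ onto the open and closed set $\{\chi:\chi(\pi_k)=1\}$, and
$\rho_k(f)$ is $f\circ\beta_k^{-1}$ extended by zero. This formula is continuous
in $f$, so it gives the action of $\N$ on $C(X)$ which defines the analytic
endomotive.
\end{proof}

\begin{rem}
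Part b) does not require $\K$ to be perfect. Also, in \S\ref{provariety} one may
replace $k$ by any $\alpha\in\hat\Z=\Hom(\Q/\Z,\Q/\Z)$. For $\alpha\in\hat\Z^*$
this descends to $\F_1$ the symmetry $e(r)\mapsto e(\alpha r)$ of the BC-system,
as in \cite[\S6.1]{Fun}.
\end{rem}

\end{document}
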